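# Total Variation Gaussian Approximation of the Scaled Spatial Median in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-dimensional spatial-sign tests have so far been analysed one statistic at a time. We show that the whole studentized scaled spatial median is within total variation distance $C\sqrt p/n$ of a Gaussian vector, in a heavy-tailed and possibly non-elliptical model with $p\gtrsim n$. The order $\sqrt p/n$ cannot be improved. Hence, when $p=o(n^2)$, every statistic computed from this vector has asymptotically the same law as in the Gaussian sequence model, under the null hypothesis and under local alternatives. For normal scale mixtures, we deduce that the inverse norm weighted version is asymptotically sufficient, that tests based on it match the power of any other test, and that one explicit test attains the exact sparse detection boundary.

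## 1 Introduction

Hotelling's test is undefined when the dimension $p$ exceeds the sample size $n$. Its main replacements are sum-type tests, which suit dense signals (Bai and Saranadasa, 1996; Chen and Qin, 2010), and max-type tests, which suit sparse ones (Cai, Liu and Xia, 2014). Both lose power under heavy tails.

Spatial signs and spatial medians address this weakness. Sum-type versions were developed by Wang, Peng and Li (2015), Feng and Sun (2016), Feng, Zou and Wang (2016) and Li and Xu (2022). Cheng, Peng and Zou (2023) approximated the spatial median by a Gaussian vector over rectangles. Our starting point is Liu, Feng, Zhao and Wang (2024). They extended that approximation to the scaled spatial median, derived a Gumbel limit for its maximum, and proved that the maximum is asymptotically independent of a sum-type statistic. Inverse norm weights were studied by Feng, Liu and Ma (2021) and Yan, Zhao and Feng (2025).

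Sums and maxima can both miss moderately sparse signals. Zhao, Zhang and Feng (2026) therefore derived the joint limit of the maximum and finitely many even power sums of a related studentized median, for $n\lesssim p$ and $\sqrt p\log p=o(n)$. Each enlargement of the family of statistics has needed a new limit theorem, and general results do not remove this need. Approximation over rectangles (Chernozhukov, Chetverikov and Kato, 2017) does not cover sums of squares. Approximation over convex sets (Bentkus, 2003) requires $p$ to be much smaller than $n$.

In this paper we prove a Gaussian approximation over **all Borel sets**, with the exact rate $\sqrt p/n$. Limit laws, asymptotic independence and power functions then pass directly from the Gaussian sequence model to the scaled spatial median. This includes norms of growing order, sums of the largest coordinates, thresholding and higher criticism. The approximation also determines the best power attainable for normal scale mixtures.

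Section 2 gives a Bahadur representation and the Gaussian approximation. Section 3 treats testing and optimality, and Section 4 concludes. Proofs are in the Appendix.

**Notations:** $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_\infty$ is the maximum norm, and $\|\cdot\|_F$ is the Frobenius norm of an array. The product $x\circ y$ and the exponential of a vector are taken coordinatewise. We write $d_{TV}$ for the total variation distance between laws, and $x\lesssim y$ for $x\le Cy$.

An event is *overwhelming* if its complement has probability $O(n^{-K})$ for every $K$. We write $Q=O_*(x)$ if, for some overwhelming event $\Omega$, we have $(\mathbb E|Q|^k1_\Omega)^{1/k}\le C_kx$ for every $k$. We write $Q\prec x$ if $\{|Q|\le n^\varepsilon x\}$ is overwhelming for every $\varepsilon>0$. These bounds are uniform in all indices and can be added and multiplied. By Markov's inequality, $O_*(x)$ implies $\prec x$ simultaneously for polynomially many variables.

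## 2 Gaussian approximation

We observe
$$X_i=\theta+v_iD^{1/2}\Gamma W_i\in\mathbb R^p,\qquad i=1,\dots,n,\tag{2.1}$$
where $D=\mathrm{diag}(d_1^2,\dots,d_p^2)$, all $d_j>0$, and $\Gamma$ is a $p\times p$ matrix such that $R=\Gamma\Gamma^\top$ has unit diagonal. The hypothesis of interest is $H_0:\theta=0$. Put $\vartheta=D^{-1/2}\theta$. The laws of $v_i$ and $W_{ij}$ do not depend on $n$.

**Assumption 1.** The $W_{ij}$ are i.i.d. with variance one and density $e^{-V}$. The function $V$ is even and $C^2$, with $\sup|V''|<\infty$ and $\liminf_{x\to\infty}V'(x)>0$.

**Assumption 2.** The $v_i$ are positive, i.i.d. and independent of the $W_i$, and $\mathbb Ev_1^{-12}<\infty$.

**Assumption 3.** For a constant $\kappa$, the eigenvalues of $R$ lie in $[\kappa^{-1},\kappa]$, and $n\le\kappa p$.

**Remark 1.** Assumption 1 covers normal, logistic and symmetric hyperbolic components. Some smoothness is necessary, since a discrete statistic has total variation distance one from a nondegenerate Gaussian vector. The upper tail of $v_i$ is unrestricted, so every multivariate $t$ distribution is included, even the Cauchy. The scales $d_j$ are arbitrary.

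Fix $\gamma\in[1,2]$ and consider the equations
$$\hat r_i^2=\frac1p\|\hat D^{-1/2}(X_i-\hat\theta)\|^2,\qquad
\hat\theta=\frac{\sum_i\hat r_i^{-\gamma}X_i}{\sum_i\hat r_i^{-\gamma}},\qquad
\hat d_j^2=\frac1n\sum_i\frac{(X_{ij}-\hat\theta_j)^2}{\hat r_i^2}.\tag{2.2}$$
For $\gamma=1$ they define the scaled spatial median of Feng, Zou and Wang (2016) and Liu et al. (2024). The choice $\gamma=2$ gives inverse norm weighting.

We solve (2.2) by applying its three formulas cyclically, from the following start. Let $\Delta_k=X_{2k}-X_{2k-1}$ for $k\le n/2$. Take $\hat d_j$ to be the geometric mean of the $|\Delta_{kj}|$, and take $\hat\theta$ to be the average of the $X_{2k}$ with weights proportional to $\|\hat D^{-1/2}\Delta_k\|^{-2}$. From the limit of the iteration, define
$$T_\gamma=\hat m^{1/2}\hat D^{-1/2}\hat\theta,\qquad
\hat m=\frac{(\sum_i\hat r_i^{-\gamma})^2}{\sum_i\hat r_i^{2-2\gamma}}.$$
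Set $T_\gamma=0$ if the iteration does not converge to a solution. The vector $T_\gamma$ is invariant under positive rescaling of the coordinates. The max-type statistic of Liu et al. (2024) is $(1-n^{-1/2})\|T_1\|_\infty^2$.

### 2.1 Bahadur representation

Let $b_i=1/v_i$, and split $\{1,\dots,n\}$ into four blocks $I_1,\dots,I_4$ whose sizes differ by at most one. Call $v=(v_1,\dots,v_n)$ *regular* if
$$\max_ib_i\le n^{1/7},\quad \sum_ib_i^6\le Cn,\quad \min_h\sum_{i\in I_h}\min(b_i^2,1)\ge cn,\quad \sum_{k\le n/2}\frac1{v_{2k-1}^2+v_{2k}^2}\ge cn.$$
For suitable constants, the inequalities of Markov and Chebyshev show that $v$ is regular with probability $1-O(n^{-5/7})$. Define
$$a_i=\frac{b_i^{\gamma-1}}{(\sum_kb_k^{2\gamma-2})^{1/2}},\qquad \bar m=\Big(\sum_ia_ib_i\Big)^2,\qquad Y_i=\Gamma W_i,\qquad \xi_i=\frac{\|Y_i\|^2}p-1,$$
$$L=\sum_ia_iY_i,\qquad \delta=-\frac\gamma2\sum_ia_i\xi_iY_i,\qquad \eta_j=-\frac1{2n}\sum_i(Y_{ij}^2-1).\tag{2.3}$$
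With $\hat F=\bar m^{1/2}D^{-1/2}(\hat\theta-\theta)$ and $e^{\hat\eta_j}=(\hat m/\bar m)^{1/2}d_j/\hat d_j$, we have
$$T_\gamma=e^{\hat\eta}\circ(\hat F+\bar m^{1/2}\vartheta).\tag{2.4}$$

**Lemma 1** (Bahadur representation). *Suppose Assumptions 1–3 hold and $p\le n^A$ for a constant $A$. Conditionally on a regular $v$, the iteration converges to a solution of (2.2) with overwhelming probability, and*
$$\|\hat F-L-\delta\|=O_*(\sqrt p/n),\qquad \hat\eta_j-\eta_j=O_*(1/n),\qquad \hat F_j=O_*(1).$$

**Remark 2.** The corrections $\delta$ and $\eta\circ L$ typically have norms of order $1$ and $\sqrt{p/n}$. So $T_\gamma$ is not close to the linear statistic $L$ in Euclidean norm, even under $H_0$. We show that their laws are nevertheless close.

### 2.2 Approximation in total variation

Define the effective sample size and the standardized signal by
$$m_\gamma=n\,\frac{(\mathbb Ev_1^{-\gamma})^2}{\mathbb Ev_1^{2-2\gamma}},\qquad \mu_\gamma=m_\gamma^{1/2}\vartheta .$$

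**Theorem 1.** *Under Assumptions 1–3, for every $\theta\in\mathbb R^p$ and $\gamma\in[1,2]$,*
$$d_{TV}\big(T_\gamma,\;N(\mu_\gamma,R)\big)\le C\Big(\frac{\sqrt p}n+\|\vartheta\|\Big),$$
*where $C$ depends only on $\kappa$ and on the laws of $v_1$ and $W_{11}$.*

When $p=o(n^2)$, the condition $\|\vartheta\|\to0$ covers all alternatives that are hard to detect, because a sum-type test is consistent against the others (Lemma 6). The next theorem shows that the rate and the range of dimensions are both sharp.

**Theorem 2.** *Let $X_i\sim N(0,I_p)$ and $n^{1+\varepsilon}\le p\le n^A$, where $\varepsilon>0$ and $A$ are fixed. There is $c>0$ such that, for large $n$,*
$$d_{TV}\big(T_\gamma,N(0,I_p)\big)\ge c\min(1,\sqrt p/n).$$

**Remark 3.** The proof uses translation equivariance to turn Euclidean remainders into total variation bounds, without differentiating the estimator with respect to the data. It then removes $\delta$ and $\eta$ from one block of observations at a time, while the other blocks supply smoothing.

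Several tools are known. Treating the weights as the unknowns of a fixed point problem is standard for scatter estimators; see Romanov, Kur and Nadler (2022). For integration by parts and Stein kernels, see Nourdin and Peccati (2012) and Ledoux, Nourdin and Peccati (2015). For equally weighted linear statistics, the rate $\sqrt p/n$ follows from Bobkov, Chistyakov and Götze (2013). Lemma 5 is a weighted version, proved with higher-order Stein kernels (cf. Fathi, 2018).

## 3 Test procedures

Throughout this section, Assumptions 1–3 hold and $p=o(n^2)$.

### 3.1 Size and power of arbitrary tests

Measurable maps do not increase total variation, so Theorem 1 has the following consequence.

**Corollary 1.** *Let $Z\sim N(\mu_\gamma,R)$ and $\|\vartheta\|\to0$. Then $d_{TV}(g(T_\gamma),g(Z))\to0$, uniformly over all measurable maps $g$.*

For example, the normal limit, Gumbel limit and asymptotic independence proved by Feng, Jiang, Li and Liu (2022) for $\|Z\|^2$ and $\|Z\|_\infty^2$ hold for $\|T_\gamma\|^2$ and $\|T_\gamma\|_\infty^2$ under $H_0$. Any combination of any number of $p$-values computed from $T_\gamma$ has the same limiting size and local power as its Gaussian counterpart.

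Moreover, the laws of $v_i$ and $W_{ij}$ affect local power only through $m_\gamma$. The efficiency of $T_1$ relative to $T_2$ is thus $(\mathbb Ev_1^{-1})^2/\mathbb Ev_1^{-2}$, whichever test is applied. This equals $8/(3\pi)$ for the multivariate $t_3$ law and $2/\pi$ for the Cauchy law.

### 3.2 Optimality

**Theorem 3.** *Suppose that $W_{11}$ is standard normal.*

*(i) There is a Markov kernel $\mathcal K$, depending on $D$, $R$ and the law of $v_1$ but not on $\theta$, which turns $T_2$ into a random array within total variation distance $C(\sqrt p/n+\|\vartheta\|)$ of the whole sample $(X_1,\dots,X_n)$.*

*(ii) Let $\psi_n(X_1,\dots,X_n)$ be any tests, possibly using $D$, $R$ and the law of $v_1$. There are tests $\varphi_n(T_2)$, which may use the same quantities, such that*
$$\mathbb E_0\varphi_n\le\mathbb E_0\psi_n+o(1),\qquad \inf_{\theta\in\mathbb R^p}(\mathbb E_\theta\varphi_n-\mathbb E_\theta\psi_n)\ge-o(1).$$

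For sparse alternatives, an optimal test needs no nuisance parameters. Put
$$\lambda_n=n^{1/2}p^{1/4},\qquad \pi_k=\mathbb P(\chi_1^2>k),\qquad N_k=\#\{j:T_{2,j}^2>k\}.$$
Let $\varphi^*$ reject if $\|T_2\|^2>p+\lambda_n$, or if
$$N_k>p\pi_k+(1+p\pi_k)^{1/2}\log p\quad\text{for some integer }1\le k\le\lceil2\log p\rceil .$$
The second rule is a discrete form of the higher criticism of Donoho and Jin (2004).

For $1/2<\beta<1$ and $r>0$, let $\Theta(\beta,r)$ be the set of $\theta$ with at least $p^{1-\beta}$ coordinates satisfying
$$\frac{\theta_j^2}{d_j^2}\ge\frac{2r\log p}{n\,\mathbb Ev_1^{-2}}.$$
Let $\rho^*(\beta)=\beta-1/2$ for $\beta\le3/4$, and $\rho^*(\beta)=(1-\sqrt{1-\beta})^2$ otherwise.

**Theorem 4.** *If $r>\rho^*(\beta)$, the size of $\varphi^*$ tends to zero and its power tends to one uniformly on $\Theta(\beta,r)$. If $r<\rho^*(\beta)$, $W_{11}$ is normal and $R=I_p$, then for every sequence of tests the size plus the maximal type II error on $\Theta(\beta,r)$ is at least $1-o(1)$.*

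**Remark 4.** In the sparse Gaussian mixture of Donoho and Jin (2004), the sum of squares has no asymptotic power for $\beta>1/2$, and the boundary of the maximum is $(1-\sqrt{1-\beta})^2$. Corollary 1 transfers both facts to $T_2$. Thus, for $1/2<\beta<3/4$, there are signals that $\varphi^*$ detects and that both the sum and the maximum miss.

## 4 Conclusion

For $n\lesssim p=o(n^2)$, the studentized scaled spatial median can be treated as one observation from a Gaussian sequence model. With inverse norm weights and normal scale mixtures, this reduction loses no power asymptotically.

Our assumptions do not contain those of the earlier limit theorems. Liu et al. (2024) allow a growing spectrum and nonsmooth components, and their sum-type statistic is a leave-two-out U-statistic rather than $\|T_1\|^2$. Zhao, Zhang and Feng (2026) allow singular $R$ and elliptical laws that are not normal scale mixtures. General elliptical laws and strong factors are natural next cases for total variation approximation. We also make no claim that (2.2) has only one solution.

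## 5 Appendix

By equivariance we take $D=I_p$. The vectors $\hat F$ and $\hat\eta$ do not depend on $\theta$. Lemmas 1–5 are conditional on a regular $v$, with $n$ large. Let $Y$ be the matrix with rows $Y_i^\top$, and let $B_i=1+b_i^2$. Regularity gives
$$\|a\|=1,\quad a_i\lesssim\frac{1+b_i}{\sqrt n},\quad \sum_{I_h}a_i^2\asymp1,\quad\sum_{I_h}a_ib_i\asymp\sqrt n,\quad\sum_ia_i^4\lesssim\frac1n,\quad\sum_ia_i^2B_i^2\lesssim1.\tag{5.1}$$

We freely use $p^{-1}\lesssim(np)^{-1/2}\lesssim n^{-1}$ and the moment bounds of Lemma 7. In particular, $Y_{ij}$, $L_j$ and $\|\delta\|$ are $O_*(1)$, while $\xi_i=O_*(p^{-1/2})$ and $\eta_j=O_*(n^{-1/2})$. For such explicit functions of $W$, no exceptional event is needed.

Suppose $t=\sum_kc_kY_k$ with nonrandom $|c_k|\lesssim(1+b_k)/n$. Separating the term $k=i$ and conditioning on $Y_i$ gives the second of the bounds
$$t_j=O_*(n^{-1/2}),\qquad p^{-1}Y_i^\top t=O_*\big((1+b_i)/n\big).\tag{5.2}$$

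### 5.1 Proof of main lemmas

**Proof of Lemma 1.** Take $\theta=0$ and write the current radii as $r_i^2=v_i^2e^{\ell_i}$. One cycle produces the location $t$, the squared scales $g_j$ and the new vector $\Psi(\ell)$, where
$$c_i=\frac{a_ie^{-\gamma\ell_i/2}}{\sum_ka_kb_ke^{-\gamma\ell_k/2}},\qquad t=\sum_ic_iY_i,\qquad E_{ij}=Y_{ij}-b_it_j,$$
$$g_j=\frac1n\sum_ie^{-\ell_i}E_{ij}^2,\qquad\Psi_i(\ell)=\log\Big(\frac1p\sum_j\frac{E_{ij}^2}{g_j}\Big).$$
Fixed points of $\Psi$ solve (2.2). Adding a constant to all $\ell_i$ adds the same constant to all $\Psi_i$, and changes neither $\hat F$ nor $\hat\eta$.

*Step 1: expansion near $\xi$.* Let $\ell$ be any random vector with $\ell_i=\xi_i+O_*(B_i/n)$. Then $e^{x\ell_i}=1+x\xi_i+O_*(B_i/n)$ for bounded $x$. Since the $\xi_i$ are independent and centred,
$$\sum_ia_ib_ie^{-\gamma\ell_i/2}=\bar m^{1/2}\{1+O_*(1/n)\},\qquad\sum_ia_i^2e^{(1-\gamma)\ell_i}=1+O_*(1/n).\tag{5.3}$$
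Using $\|Y\|=O_*(\sqrt p)$ and (5.1), we obtain
$$\bar m^{1/2}t=\sum_ia_i\{1-\gamma\xi_i/2+O_*(B_i/n)\}Y_i,\qquad\|\bar m^{1/2}t-L-\delta\|=O_*(\sqrt p/n).\tag{5.4}$$
Bounding the terms other than $L_j$ by the triangle inequality gives $t_j=O_*(n^{-1/2})$. In the same way, $n^{-1}\sum_ie^{-\ell_i}b_iY_{ij}=O_*(n^{-1/2})$. Also
$$\mathbb E\xi_iY_{ij}^2=p^{-1}\Big\{2(R^2)_{jj}+(\mathbb EW_{11}^4-3)\sum_k(\Gamma^\top\Gamma)_{kk}\Gamma_{jk}^2\Big\}=O(1/p),$$
so $n^{-1}\sum_i\xi_iY_{ij}^2=O_*(1/n)$. Expanding the square in $g_j$ now gives
$$g_j=1-2\eta_j+O_*(1/n),\qquad 1/g_j=1+2\eta_j+O_*(1/n).\tag{5.5}$$

Apply (5.2) to $\bar m^{-1/2}L$. The rest of $t$ has norm $O_*(n^{-1/2}+\sqrt p\,n^{-3/2})$, so Cauchy–Schwarz shows that (5.2) also holds for the present $t$. Hence
$$p^{-1}\sum_jE_{ij}^2=1+\xi_i+O_*(B_i/n).$$
Moreover,
$$\frac1p\sum_jE_{ij}^2\eta_j=-\frac1{2np}\sum_k\sum_jY_{ij}^2(Y_{kj}^2-1)+O_*(B_i/n)=O_*(B_i/n).$$
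Indeed, the inner sum is $O_*(p)$ for $k=i$. Given $Y_i$, the inner sums for $k\ne i$ are independent centred quadratic forms, each of size $O_*(\sqrt p)$. We conclude that
$$\Psi_i(\ell)=\xi_i+O_*(B_i/n).\tag{5.6}$$

*Step 2: contraction.* Write $\mathrm{osc}(u)=\max_iu_i-\min_iu_i$. Uniformly over $\|\ell\|_\infty\le n^{-1/4}$, we have $c_i(\ell)=c_i(0)\{1+O(n^{-1/4})\}$ and $\|c\|\lesssim n^{-1/2}$. Therefore
$$\|t\|_\infty\prec n^{-1/4},\quad\|t\|\prec\sqrt{p/n},\quad|E_{ij}|\prec1,\quad\|E\|\prec\sqrt p,$$
and all $g_j$ and $e^{\Psi_i}$ lie in $[1/2,2]$ on an overwhelming event.

Differentiate in a direction $u$ with $\mathrm{osc}(u)\le1$, and denote derivatives by dots. After subtracting a constant from $u$, we may assume that the numbers $w_i=e^{-\ell_i}u_i$ sum to zero and that $\|u\|_\infty\le1$. Then $\dot t=-(\gamma/2)E^\top(c\circ u)$, so $\|\dot t\|\prec\sqrt{p/n}$. Next,
$$-n\dot g_j=\sum_iw_i(Y_{ij}^2-1)-2t_j\sum_iw_ib_iY_{ij}+t_j^2\sum_iw_ib_i^2+2\dot t_j\sum_ie^{-\ell_i}b_iE_{ij}.$$
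By Lemma 7(c,d), each of the four terms has Euclidean norm $\prec\sqrt{np}$ as a vector in $j$. Thus $\|\dot g\|\prec\sqrt{p/n}$, and
$$|\dot\Psi_i|\prec p^{-1/2}(b_i\|\dot t\|+\|\dot g\|)\prec n^{-5/14}.$$
On the convex set $\mathcal N=\{\ell:\mathrm{osc}(\ell)\le n^{-1/4}\}$, it follows that, uniformly,
$$\mathrm{osc}\{\Psi(\ell)-\Psi(\ell')\}\prec n^{-5/14}\,\mathrm{osc}(\ell-\ell').\tag{5.7}$$
Together with (5.6) at $\ell=\xi$, this shows that $\Psi$ maps $\mathcal N$ into itself with overwhelming probability.

*Step 3: the starting value.* Write $\Delta_k=\sigma_kY_k^*$, where $\sigma_k^2=v_{2k-1}^2+v_{2k}^2$. Each $Y^*_{kj}$ is a linear form in $W$ with unit coefficient vector. Its Fisher information is at most that of $W_{11}$, which is at most $\sup V''$. Its density is therefore uniformly bounded, and $\log|Y_{kj}^*|=O_*(1)$.

In this step, let $\simeq$ denote equality up to relative error $\prec n^{-1/2}$. Averaging over $k$ gives $\hat d_j^{-2}\simeq s_0h_j$, where $s_0>0$ and $h_j\asymp1$ are nonrandom given $v$. Lemma 7(b) then gives
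$$\|\hat D^{-1/2}\Delta_k\|^2\simeq s_0\sigma_k^2\sum_jh_j.$$
So the initial location is $\sum_k\hat w_kY_{2k}$, with
$$\hat w_k\simeq\frac{v_{2k}\sigma_k^{-2}}{\sum_l\sigma_l^{-2}}\lesssim\frac{b_{2k}}n.$$
Its maximum norm is $\prec n^{-1/2}$. Another application of Lemma 7(b) shows that the initial $\ell$ satisfies $\mathrm{osc}(\ell)\prec n^{-5/14}$. It therefore lies in $\mathcal N$.

*Step 4: conclusion.* The definitions give $n^{-1}\sum_ie^{\Psi_i(\ell)-\ell_i}=1$, so $\|\Psi(\ell)-\ell\|_\infty\le\mathrm{osc}\{\Psi(\ell)-\ell\}$. By (5.7), the iterates converge to a fixed point $\hat\ell\in\mathcal N$.

Equations (5.6) and (5.7) give $\mathrm{osc}(\hat\ell-\xi)\prec n^{-5/7}$, and then $\mathrm{osc}\{\hat\ell-\Psi(\xi)\}\prec n^{-15/14}$. After adding a constant, we thus have $\hat\ell_i=\xi_i+O_*(B_i/n)$. Step 1 applies to $\hat\ell$, and (5.3) gives $\hat m/\bar m=1+O_*(1/n)$. The assertions follow from (5.4), (5.5) and $t_j=O_*(n^{-1/2})$. ∎

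For the next lemma, fix a nonrandom $c\in\mathbb R^n$ with $\|c\|\lesssim1$, and consider the translations $Y\mapsto Y+cx^\top$, $x\in\mathbb R^p$. A quantity is *invariant* if these translations leave it unchanged. A vector is *equivariant* if they add $x$ to it. Let $\partial_j$ denote differentiation in $x_j$ at zero.

**Lemma 2.** *Let $|\phi|\le1$. Suppose that, along the translations considered, $\phi$ is smooth with bounded derivatives, and the vector $u$ and the matrix $A$ are polynomial.*

*(i) We have $|\mathbb E\sum_ju_j\partial_j\phi|^2\lesssim\mathbb E(\|u\|^2+\|\partial u\|_F^2)$.*

*(ii) If $\partial'$ corresponds to a second such vector $c'$, with support disjoint from that of $c$, then*
$$\Big|\mathbb E\sum_{j,l}A_{jl}\partial_j\partial'_l\phi\Big|^2\lesssim\mathbb E\big(\|A\|_F^2+\|\partial A\|_F^2+\|\partial'A\|_F^2+\|\partial\partial'A\|_F^2\big).$$

*(iii) Let $F,F'$ be equivariant, let $\zeta,\zeta'$ be invariant, and let $\Omega$ be an invariant event on which $\|\zeta'-\zeta\|_\infty\le1$. Then*
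$$d_{TV}(e^\zeta\circ F,e^{\zeta'}\circ F')\lesssim\mathbb P(\Omega^c)+\Big[\mathbb E1_\Omega\Big\{\|F'-F\|^2+\sum_j(\zeta_j'-\zeta_j)^2(1+F_j^2)\Big\}\Big]^{1/2}.$$

**Proof.** We integrate by parts on each translation orbit, so invariant quantities need only be measurable. The adjoint of $\partial$ is
$$\partial^*u=\sum_j(S_ju_j-\partial_ju_j),\qquad S=\Gamma^{-\top}\sum_ic_iV'(W_i),$$
with $V'$ applied coordinatewise. The matrix $\partial S$ has norm at most $\kappa\|c\|^2\sup|V''|$. Two integrations by parts give
$$\mathbb E(\partial^*u)^2=\mathbb E\,u^\top(\partial S)u+\mathbb E\sum_{j,l}\partial_ju_l\,\partial_lu_j\lesssim\mathbb E(\|u\|^2+\|\partial u\|_F^2).\tag{5.8}$$
This proves (i).

The expectation in (ii) equals $\mathbb E\phi\,\partial^*w$, where $w_j=\partial'^*(A_{j\cdot})$. Because the supports are disjoint, $\partial$ commutes with $\partial'^*$. Applying (5.8) for $c$ and then for $c'$ proves (ii).

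Total variation is half the supremum of differences of expectations over $f\in C_c^\infty$ with $|f|\le1$. For (iii), take such an $f$, put $F_s=F+s(F'-F)$ and $\zeta_s=\zeta+s(\zeta'-\zeta)$, and let $\phi_s=f(e^{\zeta_s}\circ F_s)$. Then $1_\Omega\,d\phi_s/ds=\sum_ju_j\partial_j\phi_s$, where
$$u=1_\Omega\{F'-F+(\zeta'-\zeta)\circ F_s\},\qquad\partial u=1_\Omega\,\mathrm{diag}(\zeta'-\zeta).$$
Apply (i) and integrate over $s\in[0,1]$. ∎

We use five directions of translation. The global direction is $b/\bar m^{1/2}$, and the block directions are
$$c_i^{(h)}=\frac{b_i1\{i\in I_h\}}{\sum_{k\in I_h}a_kb_k},\qquad h=1,\dots,4.$$
They have bounded norms, and $L$ is equivariant for each of them.

Let $\delta^{(h)}$ and $\eta^{(h)}$ be the parts of the sums in (2.3) that come from $I_h$. Let $\tilde\delta^{(h)}$ and $\tilde\eta^{(h)}$ be the same expressions computed from the residuals
$$\tilde Y_i=Y_i-b_i\bar Y^{(h)}\quad(i\in I_h),\qquad\bar Y^{(h)}=\frac{\sum_{k\in I_h}a_kY_k}{\sum_{k\in I_h}a_kb_k}.$$
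These residuals are invariant for all five directions.

**Lemma 3.** *For $p\le n^2$, we have $\tilde\eta_j^{(h)}-\eta_j^{(h)}=O_*(1/n)$ and $\|\tilde\delta^{(h)}-\delta^{(h)}\|=O_*(\sqrt p/n)$.*

**Proof.** Estimate (5.2) applies to $\bar Y^{(h)}$ and to $n^{-1}\sum_{I_h}b_iY_i$. Expanding squares gives the first claim, and also $\tilde\xi_i-\xi_i=O_*(B_i/n)$, where $\tilde\xi_i=\|\tilde Y_i\|^2/p-1$. Next,
$$-\frac2\gamma(\tilde\delta^{(h)}-\delta^{(h)})=\sum_{I_h}a_i(\tilde\xi_i-\xi_i)Y_i-\bar Y^{(h)}\sum_{I_h}a_ib_i\tilde\xi_i.$$
The first term has norm at most $\|Y\|\,O_*(1/n)$. The second has norm $O_*(\sqrt{p/n})\,O_*(n^{-1/2})$. ∎

We next introduce Stein kernels. For a polynomially bounded $\chi$ with $\mathbb E\chi(W_{11})=0$, put
$$(\mathcal T\chi)(x)=e^{V(x)}\int_x^\infty\chi(z)e^{-V(z)}dz.$$
By Assumption 1, $\mathcal T\chi$ is polynomially bounded. The map $\mathcal T$ exchanges even and odd functions, and $\mathbb E\chi(W_{11})\phi(W_{11})=\mathbb E(\mathcal T\chi)(W_{11})\phi'(W_{11})$. Define
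$$\tau_1=\mathcal T(x),\qquad\tau_2=\mathcal T(x^2-1),\qquad\tau_3=\mathcal T^2(\tau_1-1),$$
noting that $\mathbb E\tau_1(W_{11})=1$. For a symmetric matrix $M$, coordinatewise integration by parts gives
$$\mathbb E(W_i^\top MW_i-\mathrm{tr}M)\phi=\mathbb E\,q^M(W_i)^\top\nabla_{W_i}\phi,\qquad q_k^M(w)=M_{kk}\tau_2(w_k)+\tau_1(w_k)\sum_{l\ne k}M_{kl}w_l.\tag{5.9}$$
The field $q^M$ is odd, and $q_k^M(W_i)=O_*(\|M_{k\cdot}\|)$.

**Lemma 4.** *For $0\le h\le4$, put*
$$U_h=\exp\Big(\sum_{k>h}\tilde\eta^{(k)}\Big)\circ\Big(L+\sum_{k>h}\tilde\delta^{(k)}\Big).$$
*If $p\le n^2$, then $d_{TV}(U_{h-1},U_h)\lesssim\sqrt p/n$ for $h=1,\dots,4$.*

**Proof.** For $s\in[0,1]$, let
$$y=L+s\delta^{(h)}+\sum_{k>h}\tilde\delta^{(k)},\qquad\zeta=s\eta^{(h)}+\sum_{k>h}\tilde\eta^{(k)}.$$
Then $y_j=O_*(1)$ and $\zeta_j\le1/2$. For every direction $c^{(k)}$ with $k\ne h$, the vector $y$ is equivariant and $\zeta$ is invariant. At $s=0$, the vector $e^\zeta\circ y$ equals $U_h$. At $s=1$, it is within total variation distance $C\sqrt p/n$ of $U_{h-1}$, by Lemmas 2(iii) and 3.

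Take $f\in C_c^\infty$ with $|f|\le1$. Put $\phi=f(e^\zeta\circ y)$, and write $\phi_j,\phi_{jl}$ for its derivatives in $y$. Since $\partial\phi/\partial\zeta_j=y_j\phi_j$,
$$\frac d{ds}\mathbb E\phi=\mathbb E\sum_j(\delta_j^{(h)}+\eta_j^{(h)}y_j)\phi_j.\tag{5.10}$$
It remains to bound (5.10) by $C\sqrt p/n$.

For $i\in I_h$, the Jacobians of $y$ and $\zeta$ with respect to $W_i$ are
$$J_i=a_i\{(1-s\gamma\xi_i/2)I_p-s\gamma Y_iY_i^\top/p\}\Gamma,\qquad K_i=-\frac sn\mathrm{diag}(Y_i)\Gamma.$$
The matrix $J_i$ is even in $W_i$, with $\|J_i\|=O_*(a_i)$, and $K_i$ is odd. The chain rule gives
$$(\nabla_{W_i}\phi_j)^\top=\sum_l\{(J_i)_{l\cdot}+y_l(K_i)_{l\cdot}\}\phi_{jl}+(K_i)_{j\cdot}\phi_j.$$

Let $q_i$ be the field in (5.9) for $\xi_i$, so that $\|q_i\|=O_*(p^{-1/2})$. Let the $j$th row of $P_i$ be the field for $Y_{ij}^2-1$, namely
$$(P_i)_{jk}=Y_{ij}\Gamma_{jk}\tau_1(W_{ik})+\Gamma_{jk}^2\{\tau_2(W_{ik})-W_{ik}\tau_1(W_{ik})\}=O_*(|\Gamma_{jk}|).$$
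With all sums over $i\in I_h$, define
$$G=-\frac1{2n}\sum P_iJ_i^\top,\qquad H=-\frac1{2n}\sum P_iK_i^\top,\qquad z=-\frac\gamma2\sum a_i\Gamma q_i,$$
$$\bar G=-\frac\gamma2\sum a_iY_i(J_iq_i)^\top,\qquad\bar H=-\frac\gamma2\sum a_iY_i(K_iq_i)^\top.$$
Applying (5.9) to each $\xi_i$ and each $Y_{ij}^2-1$ turns (5.10) into $\mathbb E(\sum_ju_j\phi_j+\sum_{j,l}A_{jl}\phi_{jl})$, where
$$u_j=G_{jj}+y_jH_{jj}+z_j+\bar H_{jj},\qquad A_{jl}=y_jG_{jl}+y_jH_{jl}y_l+\bar G_{jl}+\bar H_{jl}y_l.$$
We bound the coefficients in turn.

(a) The $j$th rows of the matrices $P_iJ_i^\top$ are independent and odd, hence centred, and have norms $O_*(a_i)$. Thus $\|G_{j\cdot}\|=O_*(1/n)$.

(b) Put $w_{jl}^2=R_{jl}^2+\sum_k\Gamma_{jk}^2\Gamma_{lk}^2$, so that $\sum_lw_{jl}^2\lesssim1$. Since $\tau_1$ has mean one and $\tau_2(x)-x\tau_1(x)$ is odd, $(P_i\Gamma^\top)_{jl}=O_*(w_{jl})$. The triangle inequality gives $H_{jl}=O_*(w_{jl}/n)$.

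(c) The summands of $z$ and $\bar H$ are independent and odd. Hence $\|z\|=O_*(p^{-1/2})$. Both $\|Y_i\|_\infty$ and $\|y\|_\infty$ are $O_*(n^{1/8})$. It follows that $\|\bar H\|_F=O_*(n^{-7/8})$ and $(1+\|y\|_\infty)\|\bar H\|_F=O_*(n^{-3/4})$.

(d) The summands of $\bar G$ are independent with Frobenius norms $O_*(a_i^2)$, so $\|\bar G-\mathbb E\bar G\|_F=O_*(n^{-1/2})$. Bessel's inequality gives
$$\|\mathbb EY_i(J_iq_i)^\top\|_F^2\le\kappa\,\mathbb E\|J_iq_i\|^2\lesssim a_i^2/p.$$
Hence $\|\mathbb E\bar G\|_F\lesssim p^{-1/2}$.

Since $y_j=O_*(1)$ and $n^{-1/2}\lesssim\sqrt p/n$, the arrays $u$ and $A$ and their first two derivatives in $y$ all have Frobenius norm $O_*(\sqrt p/n)$. Their coefficients depend only on block $I_h$. Therefore, for any other block direction, $\partial_j$ acts on $u$, $A$ and $\phi$ as differentiation in $y_j$. Lemma 2(i,ii), applied with two other blocks, bounds (5.10) by $C\sqrt p/n$. ∎

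**Lemma 5.** *We have $d_{TV}(L,N(0,R))\lesssim\sqrt p/n$.*

**Proof.** Since $\Gamma$ is invertible, we may take $\Gamma=I_p$. Let $Z_i$ be independent standard Gaussian vectors, independent of $W$. Evaluate $f\in C_c^\infty$, $|f|\le1$, and its derivatives at $\sum_ia_i(\sqrt sW_i+\sqrt{1-s}Z_i)$. The Stein identities give
$$\frac d{ds}\mathbb Ef=\frac12\sum_{i,j}a_i^2\,\mathbb E\{\tau_1(W_{ij})-1\}f_{jj}=\frac s2\sum_{i,j}a_i^4\,\mathbb E\tau_3(W_{ij})f_{jjjj}.$$
Fix $i$, and put
$$S_{hj}=\frac{\sum_{k\in I_h\setminus\{i\}}a_k\{\sqrt sV'(W_{kj})+\sqrt{1-s}Z_{kj}\}}{\sum_{k\in I_h\setminus\{i\}}a_k^2}.$$
These variables are independent and centred, with bounded variances, and they are independent of $W_i$. One integration by parts in each block gives
$$\Big|\sum_j\mathbb E\tau_3(W_{ij})f_{jjjj}\Big|=\Big|\mathbb Ef\sum_j\tau_3(W_{ij})\prod_{h=1}^4S_{hj}\Big|\lesssim\sqrt p.$$
Finally use $\sum_ia_i^4\lesssim1/n$ and integrate over $s$. ∎

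### 5.2 Proof of main results

**Proof of Theorem 1.** We may assume that $n$ is large, $p\le n^2$ and $\|\vartheta\|\le1$. Condition on a regular $v$. By (2.4),
$$T_\gamma-\mu_\gamma=e^{\hat\eta}\circ F',\qquad F'=\hat F+\bar m^{1/2}\vartheta-e^{-\hat\eta}\circ\mu_\gamma.$$
A translation of $Y$ in the global direction moves every $X_i$ by the same vector. Thus $F'$ is equivariant, while $\hat\eta$ and the convergence event are invariant.

Put $\zeta=\sum_h\tilde\eta^{(h)}$ and $F=L+\sum_h\tilde\delta^{(h)}$. Lemmas 1 and 3, together with $\hat\eta_j=O_*(n^{-1/2})$, give
$$\hat\eta_j-\zeta_j=O_*(1/n),\qquad F_j=O_*(1),\qquad\|F'-F\|=O_*(\omega),$$
where $\omega=\sqrt p/n+(1+|\bar m^{1/2}-m_\gamma^{1/2}|)\|\vartheta\|$.

Let $\Omega$ be the event that the iteration converges to a solution, $\|\hat\eta-\zeta\|_\infty\le1$ and $\|F'-F\|\le n$. It is invariant and overwhelming. On $\Omega$ the differences are polynomially bounded, so the exceptional events in the $O_*$ estimates contribute negligibly to their moments. Lemma 2(iii) gives
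$$d_{TV}(T_\gamma-\mu_\gamma,U_0)\lesssim\omega.$$
Since $U_4=L$, Lemmas 4 and 5 give $d_{TV}(U_0,N(0,R))\lesssim\sqrt p/n$.

It remains to average over $v$. Irregular $v$ have probability $O(n^{-5/7})\lesssim\sqrt p/n$. For regular $v$, the quantity $(\bar m/n)^{1/2}$ is a Lipschitz function of the sample means of $b_i^\gamma$ and $b_i^{2\gamma-2}$. Hence $\mathbb E|\bar m^{1/2}-m_\gamma^{1/2}|1\{v\text{ regular}\}\lesssim1$, which completes the proof. ∎

**Proof of Theorem 2.** Here $v_i=1$, and $L=\sqrt n\bar X$ is independent of the residuals $X_i-\bar X$. The vectors $\sigma=e^{\hat\eta}$ and $\nu=\sigma\circ(\hat F-L)$ are functions of these residuals. Given the residuals, the coordinates of $T_\gamma$ are therefore independent $N(\nu_j,\sigma_j^2)$ variables. By Lemma 1 and (5.4),
$$\sigma_j^2-1=2\eta_j+O_*(1/n),\qquad\|\nu\|\prec1+\sqrt p/n,\qquad\|\nu\|_\infty\prec\sqrt{n/p}+n^{-1/2}.$$
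Also $\sum_j4\eta_j^2=2p/n+O_*(\sqrt p/n)$.

Let $Q(x)=\sum_j(x_j^4-6x_j^2+3)$. With overwhelming probability, the conditional mean of $Q(T_\gamma)$ satisfies
$$\sum_j\{3(\sigma_j^2-1)^2+6\nu_j^2(\sigma_j^2-1)+\nu_j^4\}\ge p/n.$$
On an overwhelming event, $\sigma_j\to1$ and $\nu_j\to0$ uniformly. The summands of $Q(T_\gamma)$ then have conditional variances of order one and bounded third absolute moments. The Berry–Esseen theorem gives
$$\mathbb P\{Q(T_\gamma)>0\}\ge\Phi(c\sqrt p/n)-Cp^{-1/2},$$
where $\Phi$ is the standard normal distribution function. Under $N(0,I_p)$, the same event has probability at most $1/2+Cp^{-1/2}$. Since $p^{-1/2}=o\{\min(1,\sqrt p/n)\}$, the result follows. ∎

**Lemma 6.** *Suppose Assumptions 1–3 hold and $p=o(n^2)$. The probability that $\|T_2\|^2>p+\lambda_n$ tends to zero under $H_0$, and tends to one uniformly over $\|\mu_2\|^2\ge4\lambda_n$. On the complementary set of parameters, $\|\vartheta\|\to0$ uniformly.*

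**Proof.** We have $\sqrt p=o(\lambda_n)$ and $\lambda_n=o(n)$, and the latter gives the last claim. Theorem 1 gives $\|e^{\hat\eta}\circ\hat F\|^2=p+O_P(\sqrt p)$, which proves the first claim.

By Lemma 1, $\|e^{2\hat\eta}\circ\hat F-L\|=O_P(\sqrt{p/n})$. Also $L^\top\mu_2=O_P(\|\mu_2\|)$ and $\bar m/m_2\to1$ in probability. Expanding (2.4) gives, uniformly in $\theta$,
$$\|T_2\|^2-p=\{1+o_P(1)\}\|\mu_2\|^2+O_P\big(\sqrt p+\|\mu_2\|\sqrt{p/n}\big).$$
Since $p/n=o(\lambda_n)$, the second claim follows. ∎

**Proof of Theorem 3.** For $\gamma=2$, we have $\bar m=\sum_ib_i^2$. Given $v$, the weighted mean $\bar X_v=\sum_ib_i^2X_i/\bar m$ satisfies
$$\bar m^{1/2}\bar X_v\sim N(\bar m^{1/2}\vartheta,R).$$
It is conditionally independent of the residuals $X_i-\bar X_v$, whose law is free of $\theta$.

On input $z$, let $\mathcal K$ draw $v$ and these residuals from their joint law, and add $\bar m^{-1/2}z$ to each residual. If $z\sim N(\mu_2,R)$, the total variation distance between the output and the sample is at most
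$$C\|\vartheta\|\,\mathbb E|\bar m^{1/2}-m_2^{1/2}|\le C\|\vartheta\|\{\mathrm{Var}(\bar m)/m_2\}^{1/2}\lesssim\|\vartheta\|.$$
Theorem 1 now proves (i).

For (ii), let $\varphi_n$ reject when $\|T_2\|^2>p+\lambda_n$, and otherwise apply $\psi_n$ to the output of $\mathcal K$. Use (i) when $\|\mu_2\|^2<4\lambda_n$, and use Lemma 6 for the size and the remaining alternatives. ∎

**Proof of Theorem 4.** For the first assertion, Theorem 1 and Lemma 6 reduce the problem to the counting rule applied to $Z\sim N(\mu_2,R)$. By Schur's inequality, every Hadamard power of $R$ has norm at most $\kappa$. Expanding the indicators in Hermite polynomials therefore gives $\mathrm{Var}(N_k)\le\kappa\,\mathbb EN_k$. Chebyshev's inequality and a union bound show that the size is $O(1/\log p)$.

Under the alternative, take $q=\min(4r,1)$ and $k=\lceil2q\log p\rceil$. Then $p\pi_k\le p^{1-q}$, and $\mathbb P(Z_j^2>k)\ge\pi_k$ for every $j$. Normal tail bounds give
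$$\mathbb EN_k-p\pi_k\ge p^{1-\beta-(\sqrt q-\sqrt r)_+^2-o(1)}.$$
The condition $r>\rho^*(\beta)$ implies $1-\beta-(\sqrt q-\sqrt r)_+^2>(1-q)/2$. Chebyshev's inequality then shows that the power tends to one uniformly.

For the second assertion, choose $\beta'\in(1/2,\beta)$ with $r<\rho^*(\beta')$. Let the coordinates of $\mu_2$ independently equal $\sqrt{2r\log p}$ with probability $p^{-\beta'}$, and zero otherwise. By the theorem of Ingster (1997), also stated in Donoho and Jin (2004), the resulting mixture of $N(\mu_2,I_p)$ has total variation distance $o(1)$ from $N(0,I_p)$.

With prior probability tending to one, $\theta\in\Theta(\beta,r)$ and $\|\vartheta\|^2\lesssim p^{1-\beta'}(\log p)/n\to0$. Applying $\mathcal K$ shows that the null law of the sample and its prior mixture also have total variation distance $o(1)$. This proves the claim. ∎

### 5.3 Some useful lemmas

**Lemma 7.** *Suppose Assumptions 1 and 3 hold and $p\le n^A$.*

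*(a) For independent centred vectors $Q_i$ in a Hilbert space and $k\ge2$,*
$$\Big(\mathbb E\Big\|\sum_iQ_i\Big\|^k\Big)^{2/k}\le C_k\sum_i(\mathbb E\|Q_i\|^k)^{2/k}.$$

*(b) If $w$ has independent standardized entries with uniformly bounded moments of each order, then $w^\top Mw-\mathrm{tr}M=O_*(\|M\|_F)$ for nonrandom $M$.*

*(c) $\|Y\|=O_*(\sqrt p)$.*

*(d) $\|(Y_{ij}^2-1)_{i,j}\|\prec\sqrt p$.*

**Proof.** Part (a) is the Marcinkiewicz–Zygmund inequality followed by Minkowski's inequality. Part (b) follows from Lemma B.26 of Bai and Silverstein (2010).

For a matrix with i.i.d. centred entries, Seginer (2000) bounds each fixed moment of the operator norm by a constant times the corresponding moments of the largest row and column norms. For $W$ these norms are $O_*(\sqrt p)$ by (b), which gives (c).

For (d), we use Theorem 5.44 of Vershynin (2012). Suppose an $n\times p$ matrix has independent rows of norm at most $K$, with common second moment matrix $\Sigma$. Then its norm is at most $(n\|\Sigma\|)^{1/2}+xK$ with probability at least $1-pe^{-cx^2}$. By (b), $\mathrm{Var}(\sum_ju_jY_{ij}^2)\lesssim\|u\|^2$, so $\|\Sigma\|\lesssim1$ here. Replace rows of norm above $n^\varepsilon\sqrt p$ by zero, which changes nothing on an overwhelming event, and take $x=n^\varepsilon$. ∎
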